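\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exemple}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\gtimes}{\stackrel{\leftarrow}{\times}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mB}{{\mathbb B}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rR}{{\rm R}}
\newcommand{\rp}{{\rm p}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Dbc}{{\bf D}^{\rm b}_{\rm c}}
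\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ssupp}{\operatorname{SS}}
\newcommand{\Four}{\operatorname{Four}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}

\begin{document}

\title{Finite determinacy of vanishing cycles over general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
This article studies how the vanishing cycles of an \'etale sheaf in characteristic $p>0$ depend on the morphism used to form them. For the constant sheaf on a smooth variety, the answer is geometric. By Tougeron's lemma \cite{tougeron}, two functions that are congruent modulo the cube of the Jacobian ideal differ, \'etale locally along the critical locus, by a change of coordinates. Over the complex numbers, Brav, Bussi, Dupont, Joyce and Szendr\H{o}i showed that the vanishing cycles of the constant sheaf are canonically determined by the third order thickening of the critical locus, whether this locus is isolated or not \cite{bbdjs}.

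For a general sheaf this approach breaks down, because a change of coordinates moves the sheaf. When the ramification is wild, even the rank of the vanishing cycles depends on terms of high order of the function. Zhou has asked what stability remains (\cite{zhou} Question 1.5). We give an answer that applies to every constructible complex and to morphisms with values in an affine space of any dimension, with no condition on the characteristic locus.

\subsection{}
The earlier results that we know of concern isolated characteristic points of a morphism to a curve. On a surface, Saito proved that nearby cycles at such a point are stable under small deformations of the morphism (\cite{saito1} 2.14). Zhou obtained a bound on the order of the deformation for transverse test functions at a general point of the singular support, again on a surface, and conjectured a finiteness statement in all dimensions \cite{zhou}. Both proofs use the Deligne--Laumon formula for relative curves. In higher dimension, the total dimension at an isolated point is given by Saito's Milnor formula \cite{saito2}, and the variation of the local epsilon factor in families has been studied by Takeuchi \cite{takeuchi}.

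At a non-isolated characteristic point, Saito showed by an example that no finite jet of the function need determine the vanishing cycles (cf.\ \ref{ex-saito}). We shall see that stability is restored when the maximal ideal is replaced by the ideal of the characteristic locus. It then holds for the whole complex of vanishing cycles, with an exponent that depends only on the sheaf.

\subsection{}\label{intro-setting}
Let $k$ be an algebraically closed field of characteristic $p>0$, $\ell\neq p$ a prime, $\Lambda=\mZ/\ell^\nu\mZ$, $X$ a smooth $k$-variety and $F\in\Dbc(X,\Lambda)$. We denote by $\fa$ the ideal of the singular support $\ssupp(F)\subset T^*X$ \cite{beilinson}, endowed with its reduced structure.

Let $T$ be a $k$-scheme of finite type, $U\rightarrow X\times T$ an \'etale morphism, $m\geq 1$ an integer, $Y=\mA^m\times T$, and
\begin{equation}
f=(f_1,\dots,f_m)\colon U\rightarrow Y
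\end{equation}
a $T$-morphism. The scheme $T$ only carries parameters, and the main case is $T=\Spec(k)$. The condition
\begin{equation}
e_1df_1+\dots+e_mdf_m\in\ssupp(F),
\end{equation}
in which the differentials are relative to $T$, defines a closed subscheme of $U\times\mP^{m-1}$. We denote by $Z_f$ its schematic image in $U$, and we call the ideal $I_f$ of $Z_f$ the {\em characteristic ideal} of $f$ (cf.\ \ref{char-ideal}). For $m=1$, it is the inverse image of $\fa$ by $df$. For $m=1$ and $F=\Lambda$, it is the Jacobian ideal. The complex of vanishing cycles $\rR\Phi_f(F)$ lives on Deligne's vanishing topos $U\gtimes_YY$ (cf.\ \ref{van1}).

\begin{teo}\label{main}
There exists an integer $N\geq 3$, depending only on $X$ and $F$, with the following property. Let $T$, $U$, $m$ and $f$ be as in {\rm \ref{intro-setting}}, put $Z=Z_f$, and let $g\colon U\rightarrow Y$ be a $T$-morphism such that
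\begin{equation}\label{main-cong}
g_i\equiv f_i \mod I_f^N\qquad (1\leq i\leq m).
\end{equation}
\begin{itemize}
\item[{\rm (i)}] We have $I_g=I_f$ in a neighborhood of $Z$, and $\rR\Phi_f(F)$ vanishes outside $Z\gtimes_YY$.
\item[{\rm (ii)}] There is a canonical isomorphism in the derived category of $\Lambda$-modules of $Z\gtimes_YY$
\begin{equation}\label{main-iso}
\alpha_{f,g}\colon \rR\Phi_f(F)|(Z\gtimes_YY)\isom \rR\Phi_g(F)|(Z\gtimes_YY).
\end{equation}
\item[{\rm (iii)}] These isomorphisms commute with \'etale localization on $U$. If $g'$ also satisfies \eqref{main-cong}, then $\alpha_{g,g'}\circ\alpha_{f,g}=\alpha_{f,g'}$ over $Z$.
\end{itemize}
\end{teo}

This theorem will be proved in \ref{proof1} and \ref{proof2}.

\subsection{}
The scheme $Z$ may have any dimension, and $p$ may be $2$. For $m\geq 2$, the complex $\rR\Phi_f(F)$ is in general neither constructible nor compatible with base change \cite{orgogozo}; we need neither property. For $m=1$, we obtain a Galois equivariant isomorphism between the classical complexes of vanishing cycles \eqref{cor-classical}. Assertion (iii) allows us to attach sheaves of vanishing cycles to a morphism that is defined only on an infinitesimal neighborhood of its characteristic locus \eqref{cor-glue}. The special case of isolated points, which includes the statement conjectured by Zhou, is recorded in \ref{cor-depth}.

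The integer $N$ cannot be chosen in terms of $\ssupp(F)$ alone \eqref{ex-exponent}. It comes from a compactness argument, and we do not obtain an explicit value for it.

\subsection{}
Here is the plan of the proof, for $m=1$ and $T=\Spec(k)$. Write $\cL(h)$ for the Artin--Schreier sheaf of a function $h$. By Fourier inversion, $\rR\Phi_f(F)$ is governed by the complex $F\otimes\cL(f/u)$ on $U\times\mA^1$ near $u=0$. We blow up the ideal $(I_f^{2c},u)$, for a suitable integer $c$. On the chart where $u$ generates this ideal, $(g-f)/u$ is a regular function that vanishes at the points where $u=0$, provided that $N=2c+1$. On the other chart, we show that the complex is universally locally acyclic over the $u$-line \eqref{nsp}. Thus the first chart does not distinguish $f$ from $g$, and the second contributes nothing.

\subsection{}
The difficulty is to find one integer $c$ that works for all $f$, since these do not form a family of finite type. Put $u=r^2$ and look at the ball of radius $r$ around a point $z$, with coordinates $x=z+ry$. On this ball,
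\begin{equation}
\frac{f(z+ry)}{r^2}=\frac{f(z)}{r^2}+\frac{df(z)\cdot y}{r}+(\text{a regular function}).
\end{equation}
The first term is constant on the ball and the last one defines a locally constant sheaf. We are left with the complex $F(z+ry)\otimes\cL(\theta\cdot y/r)$, which depends only on the point $(z,\theta,r)$ of $T^*X\times\mA^1$. Over a valuation ring of rank one, a Fourier transform shows that its nearby cycles vanish if $(z,\theta)$ specializes outside $\ssupp(F)$ \eqref{rank-one}. Universal local acyclicity can be tested on such rings, and it descends from a projective limit to a finite stage. These two facts give the integer $c$ \eqref{uniform}.

\subsection{}
The two facts just mentioned are taken from Hansen and Scholze \cite{hs}, who build on the work of Lu and Zheng \cite{lz2}. The study of vanishing cycles through the Fourier transform at infinity is Laumon's method of stationary phase \cite{laumon}, and its combination with dilatations appears, for curves, in the work of Abbes and Saito \cite{as}. The radius $\sqrt{u}$ is the usual scale of stationary phase in analysis. The proof of \ref{rank-one} is a geometric form of the standard argument showing that multiplication by a cutoff function does not enlarge the wave front set (cf.\ \cite{heifetz} for the $p$-adic case). A microlocalization of \'etale sheaves is studied in \cite{saito3,sxy}; we do not use it.

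\section{Notation and conventions}

{\it All schemes in this article are quasi-compact and separated over $k$. Products with no subscript are taken over $k$.}

\subsection{}
We keep $k$, $\ell$ and $\Lambda=\mZ/\ell^\nu\mZ$ as in \ref{intro-setting}. A complex and its inverse images are denoted by the same letter when the morphism is clear. For a function $u$ on a scheme $W$, we write $W[1/u]$ for the open subscheme where $u$ is invertible.

\subsection{}\label{not-as}
We set
\begin{equation}
\Lambda'=\Lambda[\zeta]/(1+\zeta+\dots+\zeta^{p-1}).
\end{equation}
For a function $h$ on $W$, we denote by $\cL(h)$ the invertible $\Lambda'$-module obtained from the $\mF_p$-torsor $w^p-w=h$ and the character $a\mapsto\zeta^a$. It is locally free over $\Lambda$, and there are canonical isomorphisms $\cL(0)=\Lambda'$ and $\cL(h+h')=\cL(h)\otimes_{\Lambda'}\cL(h')$. If $u$ is another function, $\cL(h/u)$ denotes the {\em extension by zero} to $W$ of the corresponding sheaf on $W[1/u]$. Its formation commutes with inverse images.

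Let $v=(v_1,\dots,v_n)$ be functions on $W$, $i\colon W_0\rightarrow W$ their common zero locus, $\xi$ the coordinates of $\mA^n$ and $\pr\colon W\times\mA^n\rightarrow W$ the projection. Since $\zeta^a-1$ is invertible for $a\in\mF_p^\times$, the trace morphism over $W_0$ induces an isomorphism (\cite{sga45} Sommes trig.\ 2.7)
\begin{equation}\label{orth}
\rR\pr_!\,\cL(\xi\cdot v)\isom i_*\Lambda'(-n)[-2n].
\end{equation}

\subsection{}
A {\em test ring} is a valuation ring $V\supset k$ of rank one whose field of fractions $K$ is algebraically closed. We denote its maximal ideal by $\fm_V$. Let $W$ be a $V$-scheme of finite presentation, and $i\colon W_s\rightarrow W$ and $j\colon W_K\rightarrow W$ the inclusions of its special and generic fibers. For a complex $M$ on $W$ or on $W_K$, we set
\begin{equation}
\Psi_V(M)=i^*\rR j_*(M|W_K).
\end{equation}
This functor commutes with smooth inverse images and with proper direct images.

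\subsection{}\label{not-ss}
Let $X$ be a smooth $k$-variety, $F\in\Dbc(X,\Lambda)$, and $C\subset T^*X$ a closed conical subset containing $\ssupp(F)$. We shall use two properties of the singular support.
\begin{itemize}
\item[(i)] Let $h\colon Q\rightarrow X$ be a smooth morphism and $b\colon Q\rightarrow B$ a morphism to a smooth variety. Assume that, at every geometric point of $Q$, no nonzero covector of $B$ has its inverse image in the image of $C$ under $dh$. Then $h^*F$ is locally acyclic over $B$, by the definition of $\ssupp(F)$ (\cite{beilinson} 1.3). It is universally so, by a theorem of Gabber (\cite{lz1} 6.6).
\item[(ii)] The irreducible constituents of the perverse cohomology sheaves of $F$ have their singular supports contained in $C$ (\cite{beilinson} 1.4).
\end{itemize}
The constituents in (ii) are finite in number. They come from $\Dbc(X,\mF_\ell)$, being intermediate extensions of irreducible local systems.

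\section{Vanishing toposes}

\subsection{}\label{van1}
In this section, $h\colon W\rightarrow Y$ denotes a morphism of $k$-schemes of finite type, and schemes are identified with their \'etale toposes. The {\em vanishing topos} of $h$ is Deligne's oriented product $W\gtimes_YY$. We refer to (\cite{ag} 3.7, 3.8 and 3.11) for its universal property, its functoriality and its points. It is equipped with a projection $\rp_1\colon W\gtimes_YY\rightarrow W$ and a section $\Psi_h$ of $\rp_1$. A point consists of a geometric point $w$ of $W$, a geometric point $y$ of $Y$ and a specialization from $y$ to $h(w)$, and there are enough points.

For a bounded below complex $M$ on $W$, we denote by $\rR\Phi_h(M)$, or simply $\rR\Phi(M)$, the functorial cone of the canonical morphism
\begin{equation}
\rp_1^*M\rightarrow\rR\Psi_{h*}M.
\end{equation}
The stalk of this morphism at $(w,y)$ is the restriction map (\cite{illusie} \S 1)
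\begin{equation}\label{tube}
M_w\rightarrow \rR\Gamma(W_{(w)}\times_{Y_{(h(w))}}Y_{(y)},M),
\end{equation}
where the parentheses indicate strict localizations.

\subsection{}\label{van2}
The following properties are standard.
\begin{itemize}
\item[(i)] If $W'$ is open in $W$, with closed complement $E$, then $W'\gtimes_YY$ is the open subtopos defined by $\rp_1^*(W')$ (\cite{ag} 3.15), and $E\gtimes_YY$ is the complementary closed subtopos. The functor $\rR\Phi$ commutes with \'etale localization on $W$.
\item[(ii)] For an invertible $\Lambda'$-module $L$ on $W$ and a complex of $\Lambda'$-modules $M$, the projection formula gives $\rR\Phi(M\otimes L)=\rR\Phi(M)\otimes\rp_1^*L$.
\item[(iii)] Let $\rho\colon W'\rightarrow W$ be proper and let $\overleftarrow{\rho}\colon W'\gtimes_YY\rightarrow W\gtimes_YY$ be the induced morphism. Proper base change for oriented products (\cite{orgogozo} 10.1; cf.\ also \cite{illusie} \S 1) gives a canonical isomorphism
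\begin{equation}\label{van-proper}
\rR\Phi_h(\rR\rho_*M)\isom\rR\overleftarrow{\rho}_*\rR\Phi_{h\rho}(M).
\end{equation}
\end{itemize}

\section{Universal local acyclicity}\label{sec-ula}

\subsection{}\label{ula1}
In this section and the next two, we assume that $\Lambda=\mF_\ell$. Then $\Lambda'$ is a product of finite fields, so that every bounded complex of $\Lambda'$-modules has finite Tor-dimension. We abbreviate ``universally locally acyclic'' to ULA. Let $h\colon W\rightarrow B$ be a morphism of finite presentation and $M\in\Dbc(W,\Lambda')$. We shall use the following results.
\begin{itemize}
\item[(i)] (\cite{hs} 1.6) The complex $M$ is ULA over $B$ if and only if, for every test ring $V$ and every morphism $\Spec(V)\rightarrow B$, the map $M_V\rightarrow\rR j_*M_K$ on $W\times_B\Spec(V)$ is an isomorphism. In that case the maps \eqref{tube} for $h$ are isomorphisms; in the setting of \ref{van1}, this means that $\rR\Phi_h(M)=0$.
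\item[(ii)] (\cite{hs} 1.8 and 2.2) Let $(B_c)$ be a cofiltered projective system of affine schemes over $B$. If $M$ becomes ULA after base change to $\varprojlim B_c$, then it becomes ULA after base change to some $B_c$.
\item[(iii)] (\cite{sga45} Th.\ finitude, App.\ 2.10; cf.\ also \cite{lz2} \S 2) Assume that $M$ is ULA over $B$. Let $j\colon B'\rightarrow B$ be a quasi-compact open immersion, $j'$ and $h'$ the base changes of $j$ and $h$, and $L\in\Dbc(B',\Lambda')$. Then the canonical map
\begin{equation}\label{kunneth}
M\otimes h^*\rR j_*L\rightarrow\rR j'_*(j'^*M\otimes h'^*L)
\end{equation}
is an isomorphism.
\item[(iv)] (\cite{sga45} Th.\ finitude 2.16) If $B=\Spec(k)$, then $M$ is ULA over $B$.
\item[(v)] (\cite{kl} 2.4.4, \cite{laumon} 1.3.1.2) The sheaf $\cL(t/u)$ on $\Spec(k[t,u])$ is ULA over $\Spec(k[u])$.
\end{itemize}
Universal local acyclicity is preserved by base change, by proper direct images over $B$ and by tensor product with an invertible $\Lambda'$-module. It is local on $W$ for the smooth topology. These properties follow, for instance, from (i).

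\begin{lem}\label{compose}
Let $h\colon W\rightarrow B$ and $B\rightarrow Y$ be morphisms of finite presentation, $u$ a function on $B$, $M\in\Dbc(W,\Lambda')$ and $L\in\Dbc(B,\Lambda')$. Assume that $M$ is ULA over $B$ and vanishes on the locus $u=0$, and that $L|B[1/u]$ is ULA over $Y$. Then $M\otimes h^*L$ is ULA over $Y$.
\end{lem}

Indeed, by \ref{ula1}(i), we may assume that $Y$ is the spectrum of a test ring. By \eqref{kunneth}, the map that we must show to be an isomorphism is
\begin{equation}
M\otimes h^*L\rightarrow M\otimes h^*\rR j_*L_K.
\end{equation}
It is an isomorphism where $u$ is invertible, by the hypothesis on $L$. Both sides vanish where $u=0$.

\subsection{}
Let $V$ be a test ring and $W$ a $V$-scheme of finite presentation. We consider two copies of $\mA^n$, with coordinates $\xi$ and $y$. For $M\in\Dbc(W_K\times\mA^n_\xi,\Lambda')$, we set
\begin{equation}
\Four(M)=\rR\pr_!(M\otimes\cL(-\xi\cdot y)),
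\end{equation}
where $\pr\colon W_K\times\mA^n_\xi\times\mA^n_y\rightarrow W_K\times\mA^n_y$ is the projection.

\begin{lem}\label{fourier}
If $\Psi_V(M)=0$, then $\Psi_V(\Four(M))=0$.
\end{lem}

Transforming one variable at a time, we may assume that $n=1$. Let $\overline{M}$ be the extension by zero of $M$ to $W_K\times\mP^1$, and $\overline{\cL}$ that of $\cL(-\xi y)$ to $W\times\mP^1\times\mA^1_y$. The latter is ULA over $W\times\mP^1$ by \ref{ula1}(v). Hence \eqref{kunneth} gives
\begin{equation}
\Psi_V(\overline{\cL}\otimes\overline{M})=\overline{\cL}\otimes\Psi_V(\overline{M}).
\end{equation}
The first factor on the right vanishes at $\xi=\infty$, and the second vanishes elsewhere. We conclude by taking the direct image along $\mP^1$, which is proper.

\section{Dilatations and linear phases}\label{sec-lin}

\subsection{}\label{lin1}
In this section, $X$ denotes a smooth affine $k$-variety equipped with an \'etale morphism $x=(x_1,\dots,x_n)\colon X\rightarrow\mA^n$. We fix $F\in\Dbc(X,\Lambda)$ and a closed conical subset $C\supset\ssupp(F)$ of $T^*X$, and we denote by $\fa$ the ideal of $C$. We identify $T^*X$ with $X\times\mA^n$ by means of $dx_1,\dots,dx_n$, write $\vartheta$ for the coordinates on the second factor, and put $Q=T^*X-C$.

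\begin{lem}\label{linear}
The complex $F\otimes\cL(\vartheta\cdot x/u)$ on $Q\times\mA^1_u$ is ULA over $\mA^n_\vartheta\times\mA^1_u$.
\end{lem}

Consider the morphism
\begin{equation}
b=(\vartheta,\vartheta\cdot x)\colon Q\rightarrow\mA^n_\vartheta\times\mA^1_t.
\end{equation}
The inverse image of a covector $\alpha\cdot d\vartheta+\beta\, dt$ is $(\alpha+\beta x)\cdot d\vartheta+\beta\,\vartheta\cdot dx$. If it comes from a covector of $C$, then $\alpha+\beta x=0$ and $\beta\,\vartheta\cdot dx\in C$. Since $C$ is conical and $\vartheta\cdot dx\notin C$, we get $\beta=0$ and then $\alpha=0$. So $F$ is ULA relative to $b$, by \ref{not-ss}(i). We now apply \ref{compose}, with the constant function $1$, to
\begin{equation}
Q\times\mA^1_u\rightarrow\mA^n_\vartheta\times\mA^1_t\times\mA^1_u\rightarrow\mA^n_\vartheta\times\mA^1_u
\end{equation}
and to the complexes $F\otimes\Lambda'$ and $\cL(t/u)$. The second is ULA by \ref{ula1}(v).

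\subsection{}\label{ball}
Let $S$ be a scheme, $z\colon S\rightarrow X$ a morphism and $r$ a function on $S$. Consider the closed subscheme of $S\times X\times\mA^n_y$ defined by
\begin{equation}\label{ball-eq}
x(z')=x(z)+ry,
\end{equation}
where $z'$ is the projection to $X$. It is \'etale over $S\times\mA^n_y$. In its closed subscheme $r=0$, the condition $z'=z$ defines an open and closed subscheme, since $x$ is \'etale and separated. We remove the closed subset $\{r=0,\ z'\neq z\}$, and we denote the resulting scheme by $\mB(z,r)$. This is the {\em dilatation} of center $z$ and radius $r$. It is smooth over $S$, it is isomorphic to $S[1/r]\times X$ over $S[1/r]$, and its formation commutes with base change on $S$.

For $\theta\in\Gamma(S,\co_S)^n$, we view $(z,\theta)$ as a morphism $S\rightarrow T^*X$. We denote by $\fa(z,\theta)$ the ideal of $\co_S$ generated by the inverse image of $\fa$, and we set
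\begin{equation}
G(z,\theta,r)=z'^*F\otimes\cL(\theta\cdot y/r)\in\Dbc(\mB(z,r),\Lambda').
\end{equation}
This complex commutes with base change on $S$ and vanishes where $r=0$. Over $S[1/r]$, it is ULA by \ref{ula1}(iv).

\begin{prop}\label{rank-one}
Under the assumptions of {\rm \ref{ball}}, suppose that $S$ is the spectrum of a test ring $V$, that $r$ is a nonzero element of $\fm_V$, and that $(z,\theta)$ maps the closed point of $S$ into $Q$. Then $\Psi_V(G(z,\theta,r))=0$.
\end{prop}

Let $W$ be the open subscheme of $X_V$ consisting of the points $z'$ such that $(z',\theta)\in Q$. It contains the section $z$. On $W\times\mA^n_\xi$, consider the complex
\begin{equation}
M=F\otimes\cL\bigl((\theta+r\xi)\cdot(x-x(z))/r^2\bigr).
\end{equation}

Let us show first that $\Psi_V(M)=0$. As $r\in\fm_V$, the morphism $(z',\xi)\mapsto(z',\theta+r\xi)$ maps an open neighborhood of the special fiber of $W\times\mA^n_\xi$ into $Q$. On this neighborhood, $F\otimes\cL((\theta+r\xi)\cdot x/r^2)$ is deduced from the complex of \ref{linear} by the base change
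\begin{equation}
\mA^n_V\rightarrow\mA^n_\vartheta\times\mA^1_u,\qquad \xi\mapsto(\theta+r\xi,r^2).
\end{equation}
It is therefore ULA over $\mA^n_V$, and it vanishes where $r=0$. The complex $M$ is its tensor product with $\cL(-(\theta+r\xi)\cdot x(z)/r^2)$. This last sheaf comes from $\mA^n_V$ and is locally constant on $\mA^n_V[1/r]$. By \ref{compose}, $M$ is ULA over $V$ near the special fiber. Since it vanishes on that fiber, we have $\Psi_V(M)=0$.

It follows from \ref{fourier} that $\Psi_V(\Four(M))=0$. On the generic fiber, we have
\begin{equation}
M\otimes\cL(-\xi\cdot y)=F\otimes\cL\Bigl(\frac{\theta\cdot(x-x(z))}{r^2}\Bigr)\otimes\cL\Bigl(\xi\cdot\Bigl(\frac{x-x(z)}{r}-y\Bigr)\Bigr).
\end{equation}
Let $\iota\colon\Sigma\rightarrow W\times\mA^n_y$ be the closed subscheme defined over $V$ by \eqref{ball-eq}. By \eqref{orth} and the projection formula,
\begin{equation}
\Four(M)=\iota_{K*}\bigl(F\otimes\cL(\theta\cdot y/r)\bigr)(-n)[-2n].
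\end{equation}
Since $\Psi_V$ commutes with $\iota_*$, the nearby cycles of $F\otimes\cL(\theta\cdot y/r)$ on $\Sigma$ vanish. Finally, $\Sigma\cap\mB(z,r)$ is open in $\Sigma$ and in $\mB(z,r)$, and it contains the special fiber of $\mB(z,r)$. The proposition follows.

\begin{teo}\label{uniform}
There exists an integer $c\geq 1$ such that, for all $S$, $z$, $\theta$ and $r$ as in {\rm \ref{ball}} satisfying
\begin{equation}
r\in\fa(z,\theta)^c,
\end{equation}
the complex $G(z,\theta,r)$ is ULA over $S$.
\end{teo}

Let $A$ be the ring of $T^*X$ and let $a\in\fa$. For $c\geq 1$, put $P_c(a)=\Spec(A[w_c])$. We equip this scheme with its projection $(z,\theta)$ to $T^*X$ and with the function $r=a^cw_c$. The morphisms $P_{c+1}(a)\rightarrow P_c(a)$ defined by $w_c=aw_{c+1}$ respect these data. Let $P_\infty(a)$ be the projective limit.

We claim that $G(z,\theta,r)$ is ULA over $P_\infty(a)$. We check the criterion \ref{ula1}(i) for a morphism $\Spec(V)\rightarrow P_\infty(a)$. If $r=0$ in $V$, the complex is zero. If $r$ is a unit, it is ULA by \ref{ball}. In the remaining case, $r$ is a nonzero element of $\fm_V$ that is divisible by every power of $a(z,\theta)$. As $V$ has rank one, $a(z,\theta)$ is a unit. Hence the closed point maps into $Q$, and \ref{rank-one} applies. This proves the claim.

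By \ref{ula1}(ii), $G(z,\theta,r)$ is ULA over $P_c(a)$ for some $c$, and hence for all larger $c$. Choose generators $a_1,\dots,a_s$ of $\fa$, and an integer $c$ that works for each of them.

Now let $(S,z,\theta,r)$ be as in the statement. By \ref{ula1}(i), we may assume that $S$ is the spectrum of a test ring. Then $\fa(z,\theta)$ is generated by one of the elements $a_i(z,\theta)$, and $r$ is divisible by $a_i(z,\theta)^c$. So $(z,\theta,r)$ is induced by a morphism $S\rightarrow P_c(a_i)$, and the theorem follows by base change.

\section{Non-stationary phase}\label{sec-nsp}

\subsection{}\label{nsp1}
In this section, $X$ denotes a smooth $k$-variety, $F$ an object of $\Dbc(X,\Lambda)$, and $C\supset\ssupp(F)$ a closed conical subset of $T^*X$, with ideal $\fa$.

Let $B$ be a $k$-scheme of finite type, $U\rightarrow X\times B$ an \'etale morphism and $\varphi$ a function on $U$. The differential of $\varphi$ relative to $B$ defines a morphism $U\rightarrow T^*X$. We denote by $\fa(\varphi)$ the ideal of $\co_U$ generated by the inverse image of $\fa$.

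\begin{defi}\label{admissible}
An integer $c\geq 1$ is {\em admissible} for $(F,C)$ if $X$ is covered by affine open subschemes with \'etale coordinates, on each of which the conclusion of \ref{uniform} holds for $c$.
\end{defi}

By \ref{uniform}, every sufficiently large integer is admissible.

\begin{teo}\label{nsp}
Under the assumptions of {\rm \ref{nsp1}}, let $c$ be admissible for $(F,C)$, $u$ a function on $B$, and $J\subset\fa(\varphi)$ a coherent ideal of $\co_U$. Let $\widetilde{U}$ be the blow-up of $U$ along $(J^{2c},u)$, and $\widetilde{U}^\circ$ the open subscheme of $\widetilde{U}$ where the inverse image of this ideal is generated by $J^{2c}$. Then the inverse image on $\widetilde{U}^\circ$ of
\begin{equation}
M=F\otimes\cL(\varphi/u)
\end{equation}
is ULA over $B$.
\end{teo}

This theorem will be deduced in \ref{nsp-end} from the next lemma.

\begin{lem}\label{nsp-root}
Under the assumptions of {\rm \ref{nsp}}, suppose that $u=r^2$ for a function $r$ on $B$. Let $\widehat{U}$ be the blow-up of $U$ along $(J^c,r)$, and $\widehat{U}^\circ$ the open subscheme where the inverse image of this ideal is generated by $J^c$. Then the inverse image of $M$ on $\widehat{U}^\circ$ is ULA over $B$.
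\end{lem}

The question being local on $U$, we may assume that $X$ is as in \ref{lin1} and that $c$ satisfies \ref{uniform}. Let $z\colon U\rightarrow X$ be the projection and $\theta=(\partial\varphi/\partial x_i)_i$, so that $\fa(\varphi)=\fa(z,\theta)$.

We form the dilatation of the diagonal of $U$ over $B$, as in \ref{ball}. Let $q_1,q_2$ be the two projections from $U\times_BU\times\mA^n_y$ to $U$. Let $R$ be the complement of $\{r=0,\ q_1\neq q_2\}$ in the closed subscheme defined by
\begin{equation}
q_2^*x=q_1^*x+ry.
\end{equation}
The morphisms $(q_i,y)\colon R\rightarrow U\times\mA^n_y$ are \'etale. Hence $q_1$ and $q_2$ are smooth on $R$, and
\begin{equation}\label{R-to-ball}
(q_1,z\circ q_2,y)\colon R\rightarrow\mB(z,r)
\end{equation}
is \'etale. By construction, $q_1$ and $q_2$ coincide on the closed subscheme $r=0$ of $R$.

On the closed subscheme $r^2=0$ of $R$, consider the two maps that send a local section $b$ of $\co_U$ to
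\[
q_2^*b\qquad\text{and}\qquad q_1^*b+r\sum_i y_i\,q_1^*(\partial b/\partial x_i).
\]
They are homomorphisms of $\co_B$-algebras that agree modulo $r$ and on the $x_i$. Since $U$ is \'etale over $\mA^n\times B$, they are equal. So there is, locally on $R$, a regular function $\varepsilon$ such that
\begin{equation}
q_2^*\varphi=q_1^*\varphi+r\,(q_1^*\theta)\cdot y+r^2\varepsilon.
\end{equation}
Consequently, locally on $R$,
\begin{equation}\label{taylor}
q_2^*M\simeq G(z,\theta,r)\otimes q_1^*\cL(\varphi/r^2)\otimes\cL(\varepsilon),
\end{equation}
where the first factor is pulled back by \eqref{R-to-ball}.

Since $q_1\equiv q_2$ modulo $r$, the inverse images of $(J^c,r)$ by $q_1$ and by $q_2$ are the same ideal of $\co_R$. Let $\widehat{R}$ be its blow-up. Blow-ups commute with flat base change, so $q_1$ and $q_2$ induce smooth $B$-morphisms
\begin{equation}
\widehat{q}_1,\widehat{q}_2\colon\widehat{R}\rightarrow\widehat{U},
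\end{equation}
and $\widehat{q}_i$ is the base change of $q_i$. By the universal property of blow-ups, the diagonal section $U\rightarrow R$, on which $y=0$, lifts to a common section of $\widehat{q}_1$ and $\widehat{q}_2$. Therefore, if we put $R^\circ=\widehat{q}_1^{\,-1}(\widehat{U}^\circ)$, we have
\begin{equation}\label{cover}
\widehat{U}^\circ\subset\widehat{q}_2(R^\circ).
\end{equation}

On $\widehat{U}^\circ$, the function $r$ lies in the ideal generated by $J^c$, and hence in $\fa(z,\theta)^c$. By \ref{uniform}, the complex $G(z,\theta,r)$ on $R^\circ$ is ULA relative to $\widehat{q}_1$. It vanishes where $r=0$. The sheaf $\cL(\varphi/r^2)$ is locally constant on $\widehat{U}^\circ[1/r]$, which is open in $U$ and so is smooth over $B$. We may thus apply \ref{compose} to $R^\circ\rightarrow\widehat{U}^\circ\rightarrow B$. In view of \eqref{taylor}, it shows that $\widehat{q}_2^{\,*}M$ is ULA over $B$ on $R^\circ$. As $\widehat{q}_2$ is smooth, the lemma follows from \eqref{cover}.

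\subsection{}\label{nsp-end}
We now prove \ref{nsp}. Put $B'=\Spec(\co_B[r]/(r^2-u))$. Every morphism from the spectrum of a test ring to $B$ lifts to $B'$, so it suffices to prove the assertion after base change to $B'$.

Let $\widehat{U}$ be the blow-up of $U\times_BB'$ along $(J^c,r)$. In a local ring of $\widehat{U}$, this ideal is generated by a non-zero-divisor $e$, which can be taken to be $r$ or a local section of $J^c$. It follows that $(J^{2c},u)$ is generated there by $e^2$. We obtain a proper morphism
\begin{equation}
\pi\colon\widehat{U}\rightarrow\widetilde{U}\times_BB',
\end{equation}
which is an isomorphism where $r$ is invertible. Moreover, $J^{2c}$ generates $(e^2)$ if and only if $J^c$ generates $(e)$, so that $\pi^{-1}(\widetilde{U}^\circ\times_BB')=\widehat{U}^\circ$. Since $M$ vanishes where $r=0$, proper base change gives $M=\rR\pi_*\pi^*M$. The theorem then results from \ref{nsp-root}.

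\section{Finite determinacy}

\subsection{}\label{char-ideal}
In this section, $\Lambda=\mZ/\ell^\nu\mZ$ is again arbitrary, and we use the notation of \ref{intro-setting}. We fix an integer $c$ that is admissible for $(F',\ssupp(F))$ for every irreducible constituent $F'$ of the perverse cohomology sheaves of $F$. This is possible by \ref{not-ss}(ii) and \ref{uniform}. We set
\begin{equation}
N=2c+1.
\end{equation}

Let $(e_1:\dots:e_m)$ be the homogeneous coordinates of $\mP^{m-1}$. On the chart $e_j=1$ of $U\times\mP^{m-1}$, we have the ideal $\fa(e\cdot f)$ defined in \ref{nsp1}, the differential being relative to $T\times\mP^{m-1}$. Since $\fa$ is homogeneous, these ideals glue to an ideal $\fb_f$ on $U\times\mP^{m-1}$. By definition, $I_f$ is the largest ideal of $\co_U$ whose inverse image is contained in $\fb_f$.

\begin{lem}\label{same-ideal}
If $g$ satisfies \eqref{main-cong}, then $I_g=I_f$ in a neighborhood of $Z_f$.
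\end{lem}

Indeed, $dg_i\equiv df_i$ modulo $I_f^2$, so that $\fb_f$ and $\fb_g$ coincide modulo $I_f^2$. As $\fb_f$ contains the inverse image of $I_f$, we get $\fb_g\subset\fb_f$ and $\fb_f=\fb_g+I_f\fb_f$. By Nakayama's lemma, the support of $\fb_f/\fb_g$ does not meet $Z_f\times\mP^{m-1}$. Its image in $U$ is closed, and $I_f=I_g$ on the complement of this image.

\subsection{}\label{blowup}
Put $I=I_f$ and $Z=Z_f$. We write $t$ for the coordinates of the factor $\mA^m$ of $Y$. Let $\mA^m_\lambda\subset\mP^m$ be a second affine space, with coordinates $\lambda$, and let $H$ be the hyperplane at infinity, with ideal $I_H$. We denote by $W$ the blow-up of $U\times\mP^m$ along $I^{2c}+I_H$. It is covered by the open subschemes $W^\circ$ and $W^1$ on which the inverse image of this ideal is generated by $I^{2c}$ and by $I_H$, respectively. The complement in $W$ of the inverse image $W_H$ of $H$ is $U\times\mA^m_\lambda$. We set
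\begin{equation}
E=W_H-W^\circ,
\end{equation}
with its reduced structure. It is closed in $W$ and contained in $W^1$. It lies over $Z$, because $I^{2c}\co_{W^1}\subset I_H\co_{W^1}$.

Consider the morphisms
\begin{equation}
W\times\mA^m_t\stackrel{\rho}{\longrightarrow}U\times\mA^m_t\stackrel{q}{\longrightarrow}Y,
\end{equation}
where $\rho$ is induced by the proper morphism $W\rightarrow U$, and $q$ by $U\rightarrow T$. Let $\gamma_f\colon U\rightarrow U\times\mA^m_t$ be the graph of $(f_1,\dots,f_m)$, so that $q\gamma_f=f$. We denote by $\cK_f$ the extension by zero to $W\times\mA^m_t$ of the complex
\begin{equation}
F\otimes\cL(\lambda\cdot(f-t))
\end{equation}
on $U\times\mA^m_\lambda\times\mA^m_t$. By \eqref{orth}, we have a canonical isomorphism
\begin{equation}\label{inversion}
\rR\rho_*\cK_f\isom\gamma_{f*}(F\otimes\Lambda')(-m)[-2m].
\end{equation}
Applying \eqref{van-proper} to $\rho$ and to $\gamma_f$, we deduce an isomorphism
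\begin{equation}\label{inversion2}
\rR\overleftarrow{\rho}_*\rR\Phi_{q\rho}(\cK_f)\isom\overleftarrow{\gamma}_{\!f*}\bigl(\rR\Phi_f(F)\otimes\Lambda'\bigr)(-m)[-2m].
\end{equation}

\begin{prop}\label{support}
The complex $\rR\Phi_{q\rho}(\cK_f)$ vanishes outside $(E\times\mA^m_t)\gtimes_YY$.
\end{prop}

Keeping $I$, $W$ and $E$ fixed, we may regard this complex as a triangulated functor of $F$. It is therefore enough to prove the assertion for each irreducible perverse constituent of $F$. We may thus assume that $\Lambda=\mF_\ell$ and apply the results of \S\S\ \ref{sec-ula}--\ref{sec-nsp}, taking for $C$ the singular support of the original complex. By \ref{ula1}(i), it suffices to show that $\cK_f$ is ULA over $Y$ outside $E\times\mA^m_t$.

The complex $F$ on $U$ is ULA over $T$, by \ref{ula1}(iv). Hence $\cK_f$ is ULA over $Y$ on $U\times\mA^m_\lambda\times\mA^m_t$. It remains to treat the points of $W^\circ\times\mA^m_t$ that lie over $H$.

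The hyperplane $H$ is covered by the affine charts $P_j$ of $\mP^m$ $(1\leq j\leq m)$ with coordinates $u=1/\lambda_j$ and $e_i=\lambda_i/\lambda_j$ $(i\neq j)$. Put $e_j=1$, $B=T\times P_j$ and $\varphi=e\cdot f$. Over $P_j$, we have
\begin{equation}
\cK_f=\bigl(F\otimes\cL(\varphi/u)\bigr)\otimes\cL(-e\cdot t/u).
\end{equation}
The scheme $U\times P_j$ is \'etale over $X\times B$, and the ideal generated on it by $I$ is contained in $\fa(\varphi)$, by \ref{char-ideal}. By \ref{nsp}, the first factor is ULA over $B\times\mA^m_t$ on the part of $W^\circ\times\mA^m_t$ above $P_j$. It vanishes where $u=0$. The second factor comes from $B\times\mA^m_t$, which is smooth over $Y$, and it is locally constant where $u$ is invertible. The proposition then follows from \ref{compose}.

\subsection{}\label{proof1}
We can now prove \ref{main}. Assertion (i) follows from \ref{same-ideal}, \eqref{inversion2} and \ref{support}, since $E$ lies over $Z$ and $\Lambda'$ is free over $\Lambda$.

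For (ii), we replace $U$ by a neighborhood of $Z$ on which $I_g=I$. The construction of \ref{blowup} then gives the same schemes $W$ and $E$ for $f$ and for $g$. Consider the function
\begin{equation}
h=\lambda\cdot(g-f)
\end{equation}
on $U\times\mA^m_\lambda$. Over the chart $P_j$, it equals $e\cdot(g-f)/u$. On $W^1$ above $P_j$, the function $u$ is a non-zero-divisor, and
\begin{equation}
g_i-f_i\in I^{2c+1}\co_{W^1}\subset uI\co_{W^1}.
\end{equation}
So $h$ extends uniquely to a regular function on $W^1$, which lies in $I\co_{W^1}$ in a neighborhood of $E$. As $E$ is reduced and lies over $Z$, we have $h|E=0$.

On $W^1\times\mA^m_t$, we have $\cK_g=\cK_f\otimes\cL(h)$. By \ref{van2}(ii), we deduce an isomorphism
\begin{equation}
\rR\Phi_{q\rho}(\cK_g)=\rR\Phi_{q\rho}(\cK_f)\otimes\rp_1^*\cL(h)
\end{equation}
on $(W^1\times\mA^m_t)\gtimes_YY$. The canonical trivialization $\cL(h)|E=\cL(0)=\Lambda'$ identifies the restrictions of $\rR\Phi_{q\rho}(\cK_f)$ and $\rR\Phi_{q\rho}(\cK_g)$ to the closed subtopos $(E\times\mA^m_t)\gtimes_YY$. By \ref{support} and \ref{van2}(i), both complexes are the direct images of these restrictions. We thus obtain an isomorphism
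\begin{equation}\label{iso-up}
\rR\Phi_{q\rho}(\cK_f)\isom\rR\Phi_{q\rho}(\cK_g)
\end{equation}
on the whole of $(W\times\mA^m_t)\gtimes_YY$. By \eqref{inversion2}, it induces an isomorphism
\begin{equation}
\overleftarrow{\gamma}_{\!f*}(\rR\Phi_f(F)\otimes\Lambda')\isom\overleftarrow{\gamma}_{\!g*}(\rR\Phi_g(F)\otimes\Lambda').
\end{equation}
The closed immersions $\gamma_f$ and $\gamma_g$ coincide on $Z$. Let $A_f$ and $A_g$ be the source and the target of \eqref{main-iso}. Restricting to $Z\gtimes_YY$, we get a $\Lambda'$-linear isomorphism
\begin{equation}\label{iso-prime}
\alpha'_{f,g}\colon A_f\otimes\Lambda'\isom A_g\otimes\Lambda'.
\end{equation}
Every step of this construction commutes with \'etale localization on $U$. Since $h$ is additive in $g-f$, the isomorphisms \eqref{iso-up}, and hence the $\alpha'_{f,g}$, satisfy the relation of \ref{main}(iii).

\subsection{}\label{proof2}
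It remains to descend \eqref{iso-prime} to $\Lambda$. As $\Lambda'$ is free of finite rank over $\Lambda$, we have
\begin{equation}\label{homs}
{\rm Hom}_{\Lambda'}(A_f\otimes\Lambda',A_g\otimes\Lambda')={\rm Hom}_\Lambda(A_f,A_g)\otimes_\Lambda\Lambda',
\end{equation}
the morphisms being taken in the derived categories. For $a\in\mF_p^\times$, let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Lambda'$. Extension of scalars by $\sigma_a$ transforms $\cL(b)$ into $\cL(ab)$, for every function $b$. So $\sigma_a(\alpha'_{f,g})$ is the isomorphism given by the construction of \ref{proof1} with $a\lambda$ in place of $\lambda$.

The homothety $\lambda\mapsto a\lambda$ extends to $\mP^m$. It lifts to an automorphism of $W$ over $U$ that preserves $W^1$ and $E$, and it is compatible with the trace morphism used in \eqref{inversion}. It therefore carries one construction to the other, and $\sigma_a(\alpha'_{f,g})=\alpha'_{f,g}$.

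The group $\mF_p^\times$ permutes the basis $\zeta,\dots,\zeta^{p-1}$ of $\Lambda'$ simply transitively, and the sum of these elements is $-1$. Hence the invariants of \eqref{homs} are ${\rm Hom}_\Lambda(A_f,A_g)$. So $\alpha'_{f,g}=\alpha_{f,g}\otimes 1$ for a unique morphism $\alpha_{f,g}$. It is an isomorphism because $\Lambda'$ is faithfully flat over $\Lambda$, and it satisfies (iii) by uniqueness. This completes the proof of \ref{main}.

\section{Consequences and examples}

\subsection{}
In this section, $X$ and $F$ are as in \ref{intro-setting}, and $N$ is an integer satisfying \ref{main}. We denote by $\eta$ the generic point of the strict localization of $\mA^1$ at $0$. Let $U$ be \'etale over $X$ and $f$ a function on $U$, with zero locus $U_0$. The restriction of $\rR\Phi_f(F)$ to
\begin{equation}
U_0\gtimes_{\mA^1}(\mA^1-\{0\})=U_0\times\eta
\end{equation}
is the classical complex of vanishing cycles $\phi_f(F)$, with its action of the Galois group of $\eta$ (\cite{illusie} \S 1).

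\begin{cor}\label{cor-classical}
Let $f$ and $g$ be functions on $U$ such that $g-f\in I_f^N$. Then the restrictions of $\phi_f(F)$ and $\phi_g(F)$ to $Z_f\cap U_0$ are canonically isomorphic in the derived category of Galois equivariant sheaves.
\end{cor}

This follows from \ref{main}(ii) by restriction.

\begin{cor}\label{cor-glue}
Let $Z$ be a closed subscheme of $X$, with ideal $I$, and let $\overline{f}\in\Gamma(X,\co_X/I^N)^m$. Assume that, in a neighborhood of each point of $Z$, $\overline{f}$ has a lift $f$ such that $I_f=I$. Then, for every integer $i$, the sheaves $\rR^i\Phi_f(F)$ defined by the local lifts glue to a sheaf on $Z\gtimes_{\mA^m}\mA^m$ that depends only on $F$ and $\overline{f}$.
\end{cor}

Indeed, any two local lifts satisfy \eqref{main-cong} where both are defined. The isomorphisms induced by \eqref{main-iso} on cohomology sheaves form a gluing datum, by \ref{main}(iii).

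\subsection{}\label{depth}
Suppose that $p\neq 2$, and let $(x,\xi)$ be a smooth closed point of $\ssupp(F)$. Following Zhou \cite{zhou}, a {\em transverse test function} at $(x,\xi)$ is a function $f$ on an open neighborhood of $x$ such that $f(x)=0$ and the graph of $df$ meets $\ssupp(F)$ only at $(x,\xi)$, transversally. A {\em transverse test family} consists of a connected variety $T$, an open neighborhood $U$ of $x\times T$ in $X\times T$, and a $T$-morphism $f\colon U\rightarrow\mA^1\times T$ whose fibers $f_s$, for $s\in T(k)$, are transverse test functions at $(x,\xi)$.

The {\em depth} of $F$ at $(x,\xi)$ is the least integer $d\geq 2$ with the following property: for every such family in which the $f_s$ are all congruent modulo $\fm_x^d$, the restriction of $\rR\Phi_f(F)$ to
\begin{equation}\label{depth-topos}
(x\times T)\gtimes_{\mA^1\times T}\bigl((\mA^1-\{0\})\times T\bigr)
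\end{equation}
has locally constant constructible cohomology. Zhou's conjecture asserts that the depth is finite.

\begin{cor}\label{cor-depth}
Under the assumptions of {\rm \ref{depth}}, the depth of $F$ at $(x,\xi)$ is at most $N$.
\end{cor}

Let $f$ be a transverse test family whose fibers are congruent modulo $\fm_x^N$. Choose $s\in T(k)$. After shrinking $U$ around $x\times T$, the constant family $f'=f_s\times{\rm id}_T$ is defined on $U$. By transversality, $I_{f'}=\fm_x\co_U$. Since $T$ is reduced, $f-f'\in\fm_x^N\co_U$. By \ref{main}, we may therefore replace $f$ by $f'$.

The morphism $f_s$ is ULA relative to $F$ outside $x$. So $\rR\Phi_{f_s}(F)$ is constructible and commutes with base change (\cite{saito2} 2.8). The restriction of $\rR\Phi_{f'}(F)$ to \eqref{depth-topos} is thus the inverse image of the complex $\phi_{f_s}(F)_x$ on $\eta$, whose cohomology sheaves are finite Galois modules.

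\begin{exemple}\label{ex-saito}
The ideal $I_f$ in \ref{main} cannot be replaced by the maximal ideal of a point of $Z_f$, even if we only ask for an isomorphism of stalks. The following example is due to Saito (\cite{saito1} \S 2.1). Let $p>2$, $X=\Spec(k[x,y])$, and let $F$ be the extension by zero of a rank one Artin--Schreier sheaf attached to $y/x^p$, with coefficients in a finite field. Let $f=y$, so that $I_f=(x)$, and let $g=y+xy^n$ with $n\geq 2$. At the origin, $\phi^1_f(F)$ has rank $1$, while $\phi^1_g(F)$ has rank $p-1$, however large $n$ is.
\end{exemple}

\begin{exemple}\label{ex-exponent}
Let $X=\Spec(k[x])$, let $s\geq 2$ be prime to $p$, and let $F$ be the sheaf of $\Lambda$-modules underlying $\cL(1/x^s)$. Its singular support is the union of the zero section and the fiber at $0$, for every $s$. Take $f=x$, so that $I_f=(x)$, and $g=x+x^s$. Both functions are \'etale at $0$. If $t=x+x^s$, then $x^{-s}-t^{-s}-st^{-1}$ is regular at $0$. Hence
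\begin{equation}
\phi_f(F)_0\simeq\cL(t^{-s})|\eta\qquad\text{and}\qquad\phi_g(F)_0\simeq\cL(t^{-s}+st^{-1})|\eta.
\end{equation}
After extension of scalars to $\overline{\mF}_\ell$, these representations become the sums of the Artin--Schreier characters attached to $at^{-s}$ and to $a(t^{-s}+st^{-1})$, respectively, for $a\in\mF_p^\times$. The two sums have no character in common. Consequently, every integer $N$ satisfying \ref{main} for this sheaf is larger than $s$.
\end{exemple}

\begin{thebibliography}{99}

\bibitem{ag} A. Abbes, M. Gros, {\em Topos co-\'evanescents et g\'en\'eralisations}, arXiv preprint (2011).

\bibitem{as} A. Abbes, T. Saito, {\em Local Fourier transform and epsilon factors}, Compos. Math. {\bf 146} (2010), 1507--1551.

\bibitem{beilinson} A. Beilinson, {\em Constructible sheaves are holonomic}, Selecta Math. {\bf 22} (2016), 1797--1819.

\bibitem{bbdjs} C. Brav, V. Bussi, D. Dupont, D. Joyce, B. Szendr\H{o}i, {\em Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. {\bf 11} (2015), 85--151.

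\bibitem{sga45} P. Deligne, {\em Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. {\bf 569}, Springer (1977); the appendix to ``Th\'eor\`emes de finitude'' is by L. Illusie.

\bibitem{hs} D. Hansen, P. Scholze, {\em Relative perversity}, Comm. Amer. Math. Soc. {\bf 3} (2023), 631--668; arXiv:2109.06766.

\bibitem{heifetz} D. B. Heifetz, {\em $p$-adic oscillatory integrals and wave front sets}, Pacific J. Math. {\bf 116} (1985), 285--305.

\bibitem{illusie} L. Illusie, {\em Around the Thom--Sebastiani theorem}, with an appendix by W. Zheng, Manuscripta Math. {\bf 152} (2017), 61--125.

\bibitem{kl} N. Katz, G. Laumon, {\em Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES {\bf 62} (1985), 145--202.

\bibitem{laumon} G. Laumon, {\em Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES {\bf 65} (1987), 131--210.

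\bibitem{lz1} Q. Lu, W. Zheng, {\em Duality and nearby cycles over general bases}, Duke Math. J. {\bf 168} (2019), 3135--3213.

\bibitem{lz2} Q. Lu, W. Zheng, {\em Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma {\bf 10} (2022), e10.

\bibitem{orgogozo} F. Orgogozo, {\em Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006), Art. ID 25315.

\bibitem{saito1} T. Saito, {\em Characteristic cycle and the Euler number of a constructible sheaf on a surface}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 387--441; arXiv:1402.5720.

\bibitem{saito2} T. Saito, {\em The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. {\bf 207} (2017), 597--695.

\bibitem{saito3} T. Saito, {\em Characteristic cycles of constructible sheaves and microlocalization}, arXiv:2607.17026.

\bibitem{sxy} T. Saito, J. Xiong, E. Yang, {\em Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.

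\bibitem{takeuchi} D. Takeuchi, {\em On continuity of local epsilon factors of $\ell$-adic sheaves}, arXiv:2003.06931.

\bibitem{tougeron} J.-C. Tougeron, {\em Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier {\bf 18} (1968), 177--240.

\bibitem{zhou} T. Zhou, {\em On the stability of vanishing cycles of \'etale sheaves in positive characteristic}, arXiv:2307.00416, version of February 2026.

\end{thebibliography}

\end{document}
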